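\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\rate}[1]{\Lambda^{-1}\log #1}
\newcommand{\err}{{\cal E}}
\begin{document}
\title{Meson-meson duality and the growth of Regge spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the masses of the modes of a Regge propagator can grow with
spin, if its exchange in the $s$ channel also accounts for the $t$ channel.
The best known bound on the lightest mass $M_J$ with spin at least $J$ is
$M_J^2\le KJ^\nu$, where $\nu=\sqrt2\log(1+\sqrt2)\approx1.246$.
By continuing the crossing relations to complex orders, we prove that this
exponent is not optimal. Without further assumptions, and also for massive
external mesons, it can be lowered by a universal positive amount, which we do
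not evaluate. If the Born term is moreover polynomially bounded in the left
half-planes of $s$ and $t$, we obtain $M_J^2\le KJ$, and this exponent is
optimal.
\end{abstract}

\section{Introduction}

In Ref.~\cite{BR08}, van Beveren \& Rupp wrote the Born term of non-exotic
meson-meson scattering as the $s$-channel exchange of a Regge propagator, that
is, of an infinite family of $q\bar q$ modes. For the mode masses they proposed
\begin{equation}
M=M_*+\omega\left(2n_r+\ell+\tfrac32\right)\;,
\label{HO}
\end{equation}
as an alternative to the Chew-Frautschi spectrum \cite{CF}, which is equidistant
in $M^2$. They left open which of the two laws holds at high energies. They also
suggested that, by duality, a complete propagator makes separate $t$-channel
exchanges unnecessary. Here we take duality as a requirement, and ask which
spectra it allows.

Caron-Huot, Komargodski, Sever \& Zhiboedov \cite{CKSZ} argued that the lightest
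mass $M_J$ with spin at least $J$ obeys $M_J^2\propto J$ asymptotically. Their
argument assumes that the Regge formula extends to fixed $t/s$, and it contains
a step which they describe as heuristic. Rigorous bounds came later, for massless
external particles. Berman \cite{Berman} and Berman \& Geiser \cite{BG} proved
$M_{J+1}\le M_J^2/M_{J-1}$. This was sharpened to $M_{J+1}\le2M_J-M_{J-1}$ by
Berman \& Riva \cite{BRiva} and by Banerjee, Chakraborty, Gupta \& Majumdar
\cite{BCGM}. Berman \& Riva furthermore obtained
\begin{equation}
M_J^2\le K J^{\nu}\;,\qquad \nu=\sqrt2\,\log(1+\sqrt2)=1.246\ldots\;,
\label{known}
\end{equation}
which is, to our knowledge, the strongest asymptotic bound proved so far.

It is our aim to show that $\nu$ is not the true limit. The proof of
Eq.~(\ref{known}) compares two neighboring Taylor coefficients of the amplitude
at each order. We use instead a whole square of coefficients, with a side
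proportional to the order. This forces crossing symmetry to hold, with
exponential accuracy, at complex orders too, and a spectrum which saturates
Eq.~(\ref{known}) then violates the maximum principle. Continuation in the order
of a Taylor coefficient goes back to Khuri \cite{Khuri}, and is used for one index
in Ref.~\cite{BCGM}. Testing bounds on analytic discs is a standard device in
several complex variables \cite{Poletsky}. We also give a simple condition under
which the Chew-Frautschi exponent itself follows.

\section{The scattering amplitude}
\label{amplitude}

We consider a spinless meson of mass $m\ge0$ which scatters off its antiparticle,
as in $\pi^+\pi^-$ or $K^+K^-$ scattering. The $s$ and $t$ channels then carry the
same modes, whereas the third channel is exotic and carries none. Mode $i$ has
squared mass $s_i>0$, spin $J_i$, and squared coupling $g_i^2>0$. We put
$q_i=s_i-4m^2$. The spins are unbounded, and finitely many modes lie below any
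given mass, so $M_J\to\infty$.

We call the propagator {\it dual} if there is a function $A(s,t)=A(t,s)$,
analytic near the origin, which for small $|s|$ and for $t$ in some interval
$-t_0<t\le0$ is given by the convergent expansion
\begin{equation}
A(s,t)=\sum_{j<n_0}c_j(t)\,s^j+\sum_i\left(\frac{s}{s_i}\right)^{n_0}
\frac{g_i^2\,P_{J_i}(1+2t/q_i)}{s_i-s}\;.
\label{Born}
\end{equation}
The number $n_0$ of subtractions is arbitrary. The finitely many modes with
$q_i\le0$ may have any polynomial residues. For $m=0$, this is the setting of
Ref.~\cite{BRiva}.

Our first result is the following.
{\it There is a universal constant $\delta>0$ such that every dual Regge
propagator satisfies, for all $J\ge1$,}
\begin{equation}
M_J^2\le K J^{\nu-\delta}\;.
\label{main}
\end{equation}
Here and below, $K$ denotes constants which may depend on the amplitude. The
proof occupies Sects.~\ref{modes}--\ref{complex}.

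Our second result is proved in Sect.~\ref{quadratic}.
{\it Suppose in addition that, for some $\gamma>0$, $A$ continues analytically to
$\re s\le\gamma$, $\re t\le\gamma$, and is bounded there by
$K(1+|s|+|t|)^{p_0}$. Then, for all $J\ge1$,}
\begin{equation}
M_J^2\le K J\;.
\label{second}
\end{equation}

Both proofs work with the contact couplings $a_{j,k}=a_{k,j}$, defined by
$A=\sum a_{j,k}s^jt^k$. We fix an integer $n>n_0$ so large that
$M_{n-1}^2\ge\max(1,8m^2)$, and that $n-1$ exceeds the degrees of the residues
with $q_i\le0$. Then, for $j,k\ge n-1$,
\begin{equation}
a_{j,k}=\sum_i\frac{g_i^2\,v_{J_i,k}}{s_i^{\,j+1}q_i^{\,k}}\;,\qquad
v_{J,k}=\frac{\Gamma(J+k+1)}{\Gamma(J-k+1)\,\Gamma(k+1)^2}\;.
\label{sumrule}
\end{equation}
The $v_{J,k}$ are the Taylor coefficients of $P_J(1+2x)$. They vanish for $J<k$,
and are at least 1 otherwise.

The termwise differentiation in $t$ is justified by positivity, as in
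Ref.~\cite{Martin}. We have $|P_J^{(k)}|\le P_J^{(k)}(1)$ on $[-1,1]$. So if the
sum converges at order $k$, it may be differentiated $k$ times for small
$t\le0$. Fatou's lemma, applied to the difference quotient of that derivative at
$t=0$, then gives convergence at order $k+1$.

We normalize $A$ by $a_{n-1,n}=1$. Since all modes in Eq.~(\ref{sumrule}) have
$s_i\ge1$, the $a_{j,k}$ do not increase with $j$, nor, by symmetry, with $k$.
In particular, $a_{n,l}\le1$ for $l\ge n-1$.

\section{The propagator modes}
\label{modes}

The couplings next to the diagonal define two squared-mass scales,
\begin{equation}
z_k=\sqrt{Z_k/Z_{k+1}}\;,\qquad S_k=Z_k^{-1/(2k-2n)}\;,\qquad
\mbox{where}\quad Z_k=a_{k-1,k}\;.
\end{equation}
Thus $S_k$ is the geometric mean of $z_n,\dots,z_{k-1}$. We first show that
\begin{equation}
M_k^2\le z_k\le e^{\nu+o(1)}S_k\qquad(k\to\infty)\;.
\label{recursion}
\end{equation}
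For $m=0$ this is in essence the recursion of Ref.~\cite{BRiva}. We include a
proof because we need it for massive mesons.

The first inequality follows from $Z_{k+1}=a_{k+1,k}\le M_k^{-4}a_{k-1,k}$. For
the second, let $y_i=1/(s_iq_i)$, and let $\av{\cdot}$ be the average over the
modes with the probabilities $g_i^2y_i^kv_{J_i,k}/Z_k$. On these modes,
$s_i/q_i=1+o(1)$ uniformly. Put
\[
R_l=\frac{v_{J,l}}{v_{J,l-1}}=\frac{J(J+1)-l(l-1)}{l^2}\;.
\]
The crossing relations $a_{k,k-1}=Z_k$ and $a_{k+1,k}=Z_{k+1}$ give
$\av{1/R_k}\le1+o(1)$ and $\av{y}\le(1+o(1))z_k^{-2}$. Moreover,
$\av{yR_{k+1}}=z_k^{-2}$. Now $k^2R_k=(k+1)^2R_{k+1}+2k$, and
$l^2R_l\le k^2R_k+k^2-l^2$ for $l\le k$. Hence
\[
\av{yR_k}\le(1+o(1))\,z_k^{-2}\;,\qquad
\av{R_l/R_k}\le(1+o(1))\left(2k^2/l^2-1\right)\;.
\]
Finally, $\av{y^{n-k}v_{J,n}/v_{J,k}}\le Z_n/Z_k=S_k^{2k-2n}$. Applying Jensen's
inequality to each of these averages, we find
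\begin{align*}
-2\log S_k&\le\av{\log(yR_k)}+\frac1{k-n}\sum_{l=n+1}^k\av{\log\frac{R_l}{R_k}}\\
&\le-2\log z_k+\int_0^1d\tau\,\log\left(\frac2{\tau^2}-1\right)+o(1)\;.
\end{align*}
The integral equals $2\nu$, which proves Eq.~(\ref{recursion}).

Since $e^\nu<4$ and $\log(S_{k+1}/S_k)=\log(z_k/S_k)/(k+1-n)$, we have for every
$\eta'>0$ and all sufficiently large $k$
\begin{equation}
M_k^2\le z_k\le4S_k\;,\qquad S_l\le(l/k)^{\nu+\eta'}S_k\quad(l\ge k)\;.
\label{growth}
\end{equation}

The new step is that this rate of growth cannot be sustained.
{\it There is a universal $\eta>0$ such that, for every sufficiently large integer
$\Lambda$,}
\begin{equation}
S_l<(l/\Lambda)^{\nu-\eta}\,S_\Lambda\qquad
\mbox{\it for some $l$ with }\Lambda<l\le\Lambda^3\;.
\label{step}
\end{equation}

Let us check that this implies Eq.~(\ref{main}). By iteration we obtain integers
$\Lambda_0<\Lambda_1<\dots$ with $\Lambda_{i+1}\le\Lambda_i^3$ and
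$S_{\Lambda_i}\le K\Lambda_i^{\nu-\eta}$. For large $J$, the last $\Lambda_i\le J$
is at least $J^{1/3}$. Equation~(\ref{growth}), with $\eta'=\eta/6$, then gives
\begin{equation}
\tfrac14M_J^2\le S_J\le K J^{\nu+\eta/6}\Lambda_i^{-\eta}\le KJ^{\nu-\eta/6}\;.
\label{Sbound}
\end{equation}
So we may take $\delta=\eta/6$.

\section{Vertices}
\label{vertices}

Suppose that statement (\ref{step}) fails for arbitrarily large $\Lambda$, with an
$\eta<0.01$ that will be fixed at the very end. For such $\Lambda$ we write
$S=S_\Lambda$. Using also Eq.~(\ref{growth}), we have $1\le S\le\Lambda^{1.3}$ and
\begin{equation}
S_l\ge S\,(l/\Lambda)^{\nu}\,e^{-\eta|\log(l/\Lambda)|}\qquad
(\Lambda/2\le l\le\Lambda^3)\;.
\label{suppose}
\end{equation}
In this section we turn Eq.~(\ref{suppose}) into bounds on the couplings of each
spin. The letter $C$ and the $O$ symbols in scaled variables stand for universal
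constants, independent of $\eta$. We write $\err$ for any error $C\eta+o(1)$, where
$o(1)$ tends to zero uniformly as $\Lambda\to\infty$.

We introduce the scaled variables
\begin{equation}
j=\Lambda(b-d)\;,\quad k=\Lambda(b+d)=\Lambda\kappa\;,\quad J=\Lambda x\;,\quad
r=|b-1|+|d|\;,
\end{equation}
and always keep $r$ below a small universal constant, at most $0.01$. Crossing is
the reflection $d\to-d$. By Stirling's formula,
$\log|v_{J,k}|=\Lambda\re L(x,\kappa)+O(\log J)$, where
\begin{equation}
L(x,\kappa)=(x+\kappa)\log(x+\kappa)-(x-\kappa)\log(x-\kappa)-2\kappa\log\kappa\;.
\end{equation}
This holds for integers $k\le J$, and also for complex $k$ if $x\ge1.2$. The
function $L$ is homogeneous of degree one, with
\[
L_x=\log\frac{x+\kappa}{x-\kappa}\;,\qquad
L_\kappa=\log\left(\frac{x^2}{\kappa^2}-1\right)\;,\qquad L(\sqrt2,1)=2\nu\;.
\]

The sum over spins will be governed by
\begin{equation}
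G(x;b,d)=L(x,b+d)-2\nu b\log(x/\sqrt2)-2\nu\;.
\end{equation}
At $(b,d)=(1,0)$, the function $xG_x=2\sum_{l\ge0}x^{-2l}/(2l+1)-2\nu$ decreases
strictly and vanishes at $x=\sqrt2$. So $G$ has its only maximum there, with
$G=0$, $G_{xx}=\nu-2<0$, and $G_{xd}=2\sqrt2$. For complex $(b,d)$ nearby, there is
thus an analytic stationary point
\begin{equation}
X(b,d)=\sqrt2\,(b+\lambda d)+O(r^2)\;,\qquad\lambda=\frac2{2-\nu}\;.
\label{X}
\end{equation}
By homogeneity, the stationary value has the form
\begin{equation}
F(b,d)=G(X;b,d)=2\nu\,(b-1-b\log b)+b\,f(d/b)\;,\qquad f(0)=0\;.
\label{F}
\end{equation}
For large real $x$ we have $L=2\kappa\log x+O(1)$, so $\re G\le C-0.4\log x$.
Hence, for small $r$, the supremum of $\re G$ over $x\ge1.2$ is attained close to
$\sqrt2$. There, $G-F$ equals $(x-X)^2$ times a factor close to the negative
number $(\nu-2)/2$. Consequently,
\begin{equation}
\sup_{x\ge1.2}\left[\re G(x;b,d)+3\eta\left|\log(x/\sqrt2)\right|\right]
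\le\re F(b,d)+C(\im X)^2+C\eta\;.
\label{supG}
\end{equation}

We shall need $f$ to third order. Its derivative is
$\xi=f'(d)=\log(Q^2-1)$, where $Q=X(1,d)/(1+d)$. The condition $G_x=0$ reads
\[
1+d=\frac{2\nu}{H(\xi)}\;,\qquad H(\xi)=Q\log\frac{Q+1}{Q-1}\;,\qquad
Q=\sqrt{1+e^\xi}\;.
\]
From $H'=\frac12(1-Q^{-2})H-1$ we obtain $H=2\nu$, $H'=(\nu-2)/2$, and
$H''=(3\nu-2)/8$ at $\xi=0$. So $d(\xi)$ has the derivatives $d'=(2-\nu)/(4\nu)$
and $d''=(8-6\nu-\nu^2)/(16\nu^2)$ there. Since $f'''=-d''/d'^{\,3}$,
\begin{equation}
f'(0)=0\;,\qquad f'''(0)=\frac{4\nu\,(\nu^2+6\nu-8)}{(2-\nu)^3}>0\;.
\label{cubic}
\end{equation}
In particular, $F=O(r^2)$. The vanishing of $f'(0)$ is what singles out the
exponent $\nu$. The sign of $f'''(0)$ will rule it out.

For real $b$ and $N=2\Lambda b$, we now define the weighted coupling of spin $J$ by
\begin{equation}
W_J(b)=e^{-2\nu\Lambda}\,(e^\nu S)^{N}\sum_{i:\,J_i=J}g_i^2\,s_i^{-N-1}\;.
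\end{equation}
For complex $j$ and $k$, we put
\begin{equation}
T_J(b,d)=e^{-2\nu\Lambda}\,(e^\nu S)^{j+k}\,v_{J,k}
\sum_{i:\,J_i=J}g_i^2\,s_i^{-j-1}q_i^{-k}\;.
\end{equation}
Since $s_i/q_i\to1$, we have $|T_J|\le e^{o(\Lambda)}W_J(\re b)\,|v_{J,k}|$ for
$J\ge\Lambda/2$. At {\it lattice points}, where $j$ and $k$ are integers, we also
have $T_J\ge W_Jv_{J,k}$, and
\[
\hat a(b,d)=\sum_{J\ge k}T_J(b,d)=e^{-2\nu\Lambda}(e^\nu S)^{j+k}a_{j,k}
\]
is even in $d$.

Spins $J>\Lambda^3$ are negligible. With $l=\lfloor1.9\Lambda\rfloor$, the bound
$a_{n,l}\le1$ gives $W_J\le\Lambda^{2.7\Lambda}/v_{J,l}$, while
$|v_{J,k}|/v_{J,l}\le C^\Lambda J^Cx^{-1.77\Lambda}$. Therefore
\begin{equation}
\sum_{J>\Lambda^3}|T_J(b,d)|\le\Lambda^{-\Lambda/2}\;.
\label{tail}
\end{equation}
For $J\le\Lambda^3$, summing over spins and rounding orders to integers cost only
fixed powers of $\Lambda$, which we absorb in $\err$.

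The weights $g_i^2s_i^{-2n}$ of the modes of one spin $J\ge n$ add up to at most
$Z_n=1$. Furthermore, $\sum_{J_i=J}g_i^2s_i^{-2l}\le Z_l/v_{J,l}$. So H\"older's
inequality gives
\begin{equation}
\sum_{i:\,J_i=J}g_i^2s_i^{-N-1}\le\left(S_l\,v_{J,l}^{1/2l}\right)^{-(N+1-2n)}
\qquad\mbox{for}\quad\tfrac12(N+1)\le l\le J\;.
\end{equation}
We insert Eq.~(\ref{suppose}), first with $l=J/\sqrt2$ suitably rounded, and then
with $l=\lceil(N+1)/2\rceil$. The results are
\begin{align}
\rate{W_J(b)}&\le-2\nu-2\nu b\log\frac x{\sqrt2}
+3\eta\left|\log\frac x{\sqrt2}\right|+o(1)&&(x\ge\sqrt2\,b)\;,
\label{high}\\
\rate{W_J(b)}&\le F(b,0)-L(x,b)+\err&&(2J\ge N+1)\;.
\label{diag}
\end{align}

Consider a lattice point with $d>0$. The spins with $x\ge\sqrt2\,b$ are controlled
by Eqs.~(\ref{high}) and (\ref{supG}). For the lower spins, Eq.~(\ref{diag}) gives
the exponent $F(b,0)-L(x,b)+L(x,b+d)$. This increases with $x$, and equals
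$G(x;b,d)$ at $x=\sqrt2\,b$. Hence
\begin{equation}
\rate{\hat a(b,d)}\le F(b,d)+\err\qquad(d>0)\;.
\end{equation}
By crossing, $W_Jv_{J,\Lambda(b-h)}\le\hat a(b,-h)=\hat a(b,h)$ at lattice points.
After rounding $N$ and $\Lambda(b-h)$ downward, we thus find, for all small
$h\ge0$,
\begin{equation}
\rate{W_J(b)}\le F(b,h)-L(x,b-h)+\err\qquad(b-h\le x\le\sqrt2\,b)\;.
\label{low}
\end{equation}

\section{Crossing at complex orders}
\label{complex}

We continue the contact couplings to complex orders by
\begin{equation}
B(b,d)=\sum_{J\ge1.2\Lambda}T_J(b,d)\;.
\end{equation}
By the above estimates, this function is analytic in a universal neighborhood of
$(1,0)$. We shall bound $B$ from above, show that it is almost even in $d$, and
derive a contradiction from these two facts.

Write $b_1=\re b$ and $d_-=\max(0,-\re d)$. The spins with $x\ge\sqrt2\,b_1$ are
again controlled by Eqs.~(\ref{high}) and (\ref{supG}). For
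$1.2\le x\le\sqrt2\,b_1$ we use Eq.~(\ref{low}), which gives the exponent
\[
F(b_1,h)-L(x,b_1-h)+\re L(x,\kappa)\;.
\]
In this range $\re L_x(x,\kappa)=L_x(x,\re\kappa)+O(r^2)$, and $L_{x\kappa}>1$ for
real arguments. So the exponent increases with $x$ if we choose $h=d_-+Cr^2$, with
$C$ large enough. At $x=\sqrt2\,b_1$ it equals $\re G(x;b,d)+O(h^2)$, because
$f'(0)=0$ and $L_\kappa(\sqrt2\,b_1,b_1)=0$. With Eq.~(\ref{X}), we obtain
\begin{equation}
\rate{|B(b,d)|}\le\re F(b,d)
+C\left[\left(\im(b+\lambda d)\right)^2+d_-^2+r^4\right]+\err\;.
\label{Bbound}
\end{equation}

Next, the spins omitted from $B$ hardly contribute at lattice points. For
$0.95\le\kappa<x\le1.2$ we have $L_\kappa\le-\frac12$. So Eq.~(\ref{low}), with a
fixed $h=h_0\ge4r$, bounds the exponent of these terms by
$Ch_0^2-\frac12(h_0+d)+\err$. We fix a small universal $h_0$, and require
$\eta\ll h_0$. Then
\begin{equation}
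0\le\hat a-B\le e^{-h_0\Lambda/4}\qquad
\mbox{at lattice points with }r\le h_0/4\;.
\label{lattice}
\end{equation}
At the center, Eq.~(\ref{growth}) gives
$\hat a(1,0)=S^{2\Lambda}a_{\Lambda,\Lambda}\ge S^{2\Lambda}Z_{\Lambda+1}
=S^{2n}/z_\Lambda^2\ge1/16$. Thus, for large $\Lambda$,
\begin{equation}
B(1,0)\ge1/20\;.
\label{center}
\end{equation}

By Eq.~(\ref{lattice}), the difference $\Delta=B(b,d)-B(b,-d)$ is exponentially
small on the lattice. We extend this by interpolation. Let $I$ denote Lagrange
interpolation at the integers $-p,\dots,p$, and let $u(z)$ be analytic for
$|z|\le41p$. For $|z|\le p$, Lagrange's formula and Hermite's contour integral for
the remainder give
\[
|Iu(z)|\le\frac{(4p)^{2p}}{(2p)!}\max_{\rm nodes}|u|\le(2e)^{2p}\max_{\rm nodes}|u|\;,
\qquad|u(z)-Iu(z)|\le20^{-2p}\sup|u|\;.
\]
We apply this in the two variables $j-\Lambda$ and $k-\Lambda$, writing
$\Delta=I_jI_k\Delta+(1-I_j)\Delta+I_j(1-I_k)\Delta$. For $|j-\Lambda|\le p$ and
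$|k-\Lambda|\le p$, it follows that
\[
|\Delta|\le e^{7p}\max_{\rm nodes}|\Delta|+2e^{-2p}\sup|\Delta|\;.
\]
Take $p=\lfloor\rho\Lambda\rfloor$, with $82\rho\le h_0/4$. Since $F=O(r^2)$,
Eq.~(\ref{Bbound}) gives $\rate{\sup|\Delta|}\le C\rho^2+\err$. For a small
universal $\rho$, for $\eta\ll\rho$, and for large $\Lambda$, we conclude that
\begin{equation}
|B(b,d)-B(b,-d)|\le e^{-\rho\Lambda}\qquad
\mbox{for all complex $(b,d)$ with }r\le\rho/2\;.
\label{even}
\end{equation}

We may therefore estimate $B$ in either channel. We do so on an analytic disc,
chosen such that the quadratic terms in the brackets of Eq.~(\ref{Bbound}) nearly
vanish on its boundary. The function
\begin{equation}
\alpha(\zeta)=-\frac{2\lambda}\pi\left[1+\left(\zeta-\frac1\zeta\right)\arctan\zeta\right]
\end{equation}
is analytic for $|\zeta|<1$. It vanishes at $\zeta=0$, and its Taylor coefficients
are $\alpha_l=O(1/l)$. For $\zeta=e^{i\phi}$, let $\sigma$ be the sign of
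$\cos\phi$. Then $\re\arctan\zeta=\sigma\pi/4$, so that
$\im\alpha=-\sigma\lambda\sin\phi$. For small $\epsilon>0$, our disc is
\begin{equation}
d=\epsilon\zeta\;,\qquad b=1+\epsilon\,\alpha\left((1-\epsilon^2)\zeta\right)\;,
\qquad|\zeta|\le1\;.
\end{equation}
It is centered at $(1,0)$, and on it $r\le C\epsilon\log(1/\epsilon)\le\rho/2$. We
denote the mean over the boundary by a bar. By Parseval's identity,
\begin{equation}
\overline{\left(\im(b+\sigma\lambda d)\right)^2}\le
C\epsilon^2\sum_{l\ge1}\frac{\left[1-(1-\epsilon^2)^l\right]^2}{l^2}\le C\epsilon^4\;.
\label{mismatch}
\end{equation}

At each boundary point we use Eq.~(\ref{even}) to replace $d$ by $\sigma d$, which
has nonnegative real part, and then apply Eq.~(\ref{Bbound}). The error
$e^{-\rho\Lambda}$ costs at most a factor 2, because $\re F\ge-Cr^2>-\rho$.
According to Eqs.~(\ref{F}) and (\ref{cubic}),
\[
F(b,\sigma d)=\tfrac12\left[F(b,d)+F(b,-d)\right]
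+\tfrac16f'''(0)\,\sigma d^3+O(r^4)\;.
\]
The first term is analytic in $\zeta$ and vanishes at the center, so its mean is
zero. For the second term we have $\overline{\sigma\cos3\phi}=-2/(3\pi)$. Since
$\log|B|$ is subharmonic in $\zeta$, we arrive at
\begin{equation}
\rate{B(1,0)}\le\Lambda^{-1}\,\overline{\log|B|}\le
-\frac{f'''(0)}{9\pi}\,\epsilon^3+C\epsilon^4\log^4\frac1\epsilon+C\eta+o(1)\;.
\label{contradiction}
\end{equation}
As $f'''(0)>0$, we can fix first $\epsilon$ and then $\eta$ so small that the
right-hand side has a negative limit for $\Lambda\to\infty$. This contradicts
Eq.~(\ref{center}). None of the choices of $h_0$, $\rho$, $\epsilon$, and $\eta$
depends on the amplitude. Statement (\ref{step}) is thereby proved, and with it
Eq.~(\ref{main}).

\section{Quadratic trajectories}
\label{quadratic}

We now add the assumption stated above Eq.~(\ref{second}), and choose
$n\ge p_0+3$. Since $S_k\to\infty$, the function
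\begin{equation}
D(w)=\sum_{k\ge n}Z_k\,w^{k-n}
\end{equation}
is entire. It has positive coefficients, and $D(0)=1$. In Cauchy's formula for
$Z_k$, we may open both contours into the lines $\re s=\re t=\gamma$. Summation
over $k$ then gives, for $|w|<\gamma^2$,
\begin{equation}
D(w)=\frac1{(2\pi i)^2}\int\!\!\int ds\,dt\;\frac{A(s,t)}{s^{n-1}\,t^{n}\,(st-w)}\;.
\end{equation}
For real $w\le0$ we have $|st-w|\ge|s|\re(t-w/s)\ge\gamma^2$. So the integral
continues analytically along the whole negative axis, and $|D|$ is bounded there
by a constant $D_0\ge1$.

Such a function must grow at a minimal rate, by the Phragm\'en-Lindel\"of
argument. Consider $D(z^2)$ on the half-disc $\re z>0$, $|z|<Y$. Its modulus is at
most $D_0$ on the diameter, and at most $D(Y^2)$ on the arc. Fix $z_*>0$ with
$D(z_*^2)\ge eD_0$. The harmonic measure of the arc, seen from $z_*$, is at most
$Cz_*/Y$. Hence $1\le(Cz_*/Y)\log D(Y^2)$, that is,
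\begin{equation}
\log D(Y^2)\ge Y/K\qquad\mbox{for all large }Y\;.
\label{PL}
\end{equation}

On the other hand, take $Y^2=M_J^4/32$. Equation~(\ref{growth}) gives
$S_k\ge M_J^2/4$ for $k\ge J$, and $S_k\ge(k/J)^2M_J^2/4$ for $k_0\le k<J$, with a
fixed $k_0>n$. Since $(J/k)^{4k}\le e^{4J/e}$, each term of $D(Y^2)$ with
$k\ge k_0$ satisfies
\[
(Y/S_k)^{2k-2n}\le2^{n-k}\,e^{4J/e}\;.
\]
The remaining terms form a fixed polynomial in $Y$. So
$\log D(Y^2)\le4J/e+K\log M_J$, and comparison with Eq.~(\ref{PL}) proves
Eq.~(\ref{second}).

\section{Comparison to other models}

The exponent in Eq.~(\ref{second}) cannot be lowered. For $m=0$, consider the
Veneziano-type \cite{Veneziano} amplitude
\begin{equation}
A(s,t)=\int_0^1dx\int_{1-x}^1dy\;x^{-s-1}y^{-t-1}
=\sum_{l\ge1}\frac{(t+1)\cdots(t+l-1)}{l!\,(l-s)}\;.
\end{equation}
It is symmetric, and bounded for $\re s,\re t\le\frac12$. Its residues are those of
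the open superstring, whose Legendre coefficients are known to be nonnegative
\cite{AEHM}. Its spectrum is $M_J^2=J+1$. The half-plane bound also holds for the
Lovelace-Shapiro pion amplitude \cite{LS}, which is a Beta function times a
polynomial. We have not derived that bound from Eq.~(\ref{Born}).

Cheung \& Remmen \cite{CR} constructed dual amplitudes with adjustable spectra,
including spectra equidistant in mass. Bhardwaj, Spradlin, Volovich \& Weng
\cite{BSVW} showed that the members of this family with asymptotically nonlinear
trajectories have negative squared couplings. Their conclusion is restricted to
that family, whereas Eqs.~(\ref{main}) and (\ref{second}) involve no ansatz.

The oscillator spectrum (\ref{HO}) has $J\le\ell+1$, and so $M_J^2$ grows like
$J^2$. No choice of vertices, $^{3\!}P_0$ or otherwise, can make it dual. For
massless mesons this follows already from Ref.~\cite{BRiva}, and we now see that
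meson masses offer no escape. It does not conflict with the description of the
low-lying levels in Ref.~\cite{BR08}, since our bounds concern the asymptotic
region. A propagator which is to replace $t$-channel exchange may start out
equidistant, but must eventually obey Eq.~(\ref{main}).

In chiral theories, the heavy modes are represented by the contact couplings
$a_{j,k}$. For these, Eq.~(\ref{Sbound}) gives the lower bound
$a_{k-1,k}\ge\left(Kk^{\nu-\delta}\right)^{-2k}$ at large $k$. It improves the
corresponding bound of Ref.~\cite{BRiva} by a factor that grows faster than any
exponential in $k$.

\section{Conclusions}

We have shown that, for a dual Regge propagator with positive squared couplings,
the growth exponent of $M_J^2$ stays below $\sqrt2\log(1+\sqrt2)$ by a universal
amount. This holds for any meson mass and any number of subtractions. The
obstruction appears when crossing symmetry is continued to complex orders, and it
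rests on the sign of the single coefficient in Eq.~(\ref{cubic}).

We have not evaluated $\delta$. As the argument uses a small disc, the value it
yields will be very small. The Chew-Frautschi bound $M_J^2\le KJ$ follows if the
Born term is polynomially bounded in the left half-planes. Whether it holds
without that condition remains open.

\end{document}
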